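\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Ad}{\mathbf A}
\newcommand{\N}{\mathbf N}\newcommand{\ee}{\mathrm e}\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\p}{\mathfrak p}\newcommand{\fl}{\mathfrak l}
\newcommand{\fe}{\mathfrak e}\newcommand{\fg}{\mathfrak g}\newcommand{\fw}{\mathfrak w}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
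\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\title[Uniform arithmetic purity for affine quadrics]{Uniform arithmetic purity and optimal strong approximation for affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the quadric $q=m$, where $q$ is a non-degenerate quadratic form in $n\geq4$ variables over a number field, and remove from it a closed subset of codimension at least two. For the resulting variety we prove:
\begin{enumerate}
\item A Hardy--Littlewood formula with power saving, uniform in $m$ and in the removed subset, with no isotropy assumption on $q$;
\item Strong approximation with the optimal exponent, over $\Q$ and for $n$ larger than an absolute constant.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

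\section{Introduction}
A variety $X$ over a number field $k$ has \emph{strong approximation off} a place $v$ if $X(k)$ is dense in the space $X(\Ad_k^v)$ of adelic points with the $v$-component omitted. Wittenberg \cite[Question 2.11]{Wit} asked whether this property passes to every open subset $U$ whose complement has codimension at least two. When it does, one speaks of \emph{arithmetic purity of strong approximation}, or \textbf{(APSA)}. The counting analogue \textbf{(APHL)} asks that the points of $U$ obey the Hardy--Littlewood asymptotic formula of Borovoi--Rudnick \cite{BR}. Integrality on $U$ is a coprimality condition, so both problems involve all primes at once.

Property \textbf{(APSA)} was proved for many simply connected groups and homogeneous spaces by Cao--Liang--Xu \cite{CLX} and Cao--Huang \cite{CH1}. We are concerned with the affine quadrics
\[
X_m:=(q=m)\subset\A_k^n,\qquad n\geq4,\quad m\neq0.
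\]
The closest earlier work is that of Cao--Huang--Zhang \cite{CHZ}. They prove \textbf{(APSA)} for $X_m$ off any place $v$ at which $q$ is isotropic. For $k=\Q$ they also obtain \textbf{(APHL)}, the real place having been treated in \cite{CH2}. The geometric sieve behind these counts saves the square root of a logarithm. A power saving was obtained by Browning--Heath-Brown \cite{BHB} for projective quadrics in at least five variables.

In these results the quadric is fixed. When nothing is removed, more is known. Following Kloosterman, one can dispense with the place $v$ by taking $m$ large, and Sardari \cite{Sar} determined the smallest scale at which approximation holds for $k=\Q$ and $n\geq5$. We establish purity in both of these directions.

Let $d=[k:\Q]$, let $\cO$ be the ring of integers, and let $q\in\cO[x_1,\dots,x_n]$ be a non-degenerate quadratic form with $n\geq 4$. Write $\cX_m=(q=m)\subset\A^n_\cO$, and let $\tau_\infty\times\tau_f$ be the Tamagawa measure on $X_m(\Ad_k)$. The size $|\cdot|$ of a vector, matrix or polynomial is the largest absolute value of a conjugate of one of its entries or coefficients.

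\begin{setting}\label{set}
Fix $D\geq1$. The following data are allowed to vary.
\begin{itemize}
\item A real number $B\geq2$ and a non-zero $m\in\cO$.
\item A closed subscheme $\cZ\subset\cX_m$, cut out in $\A^n_\cO$ by at most $D$ polynomials of degree at most $D$ and size at most $B^D$, such that $\cZ_k$ has codimension at least two in $X_m$.
\item A non-zero ideal $\fl\subset\cO$ and a point $a\in\cX_m(\widehat\cO)$.
\end{itemize}
We put
\begin{align*}
\cE(\fl;a)&:=\{x\in\cX_m(\widehat\cO):x\equiv a\bmod\fl\},\\
\cE_\cZ(\fl;a)&:=\{x\in\cE(\fl;a):x\bmod\p\notin\cZ\text{ for all }\p\nmid\fl\}.
\end{align*}
\end{setting}

\begin{theorem}\label{thm:main}
There are $C,\delta>0$, depending only on $k$ and $q$, with the following property. In Setting \ref{set}, let $w\geq0$ be a function on $k_\infty^n$ supported in $|x|\leq1$, with Lipschitz constant $\|w\|$. Then
\[
\sum_{x\in\cX_m(\cO)\cap\cE_\cZ(\fl;a)}w\Big(\frac xB\Big)
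=\tau_f(\cE_\cZ(\fl;a))\int w\Big(\frac xB\Big)\,d\tau_\infty
+O\big(\|w\|\,\N(\fl)^C B^{d(n-2)-\delta}\big).
\]
The implied constant depends only on $k,q,D$.
\end{theorem}

The form may be totally definite. For instance, the following local--global principle applies to sums of four squares.

\begin{corollary}\label{cor:lg}
Let $k=\Q$, and let $f,g\in\Z[x_1,\dots,x_n]$ be coprime over $\Q$. Let $m$ be an integer represented by $q$ over $\R$, with $|m|$ large in terms of $q,f,g$. Suppose that for each prime $p$ there is a primitive $x_p\in\Z_p^n$ with $q(x_p)=m$ at which $f$ or $g$ is a unit. Then there is a primitive $x\in\Z^n$ with $q(x)=m$ and $\gcd(f(x),g(x))=1$.
\end{corollary}

Letting $m$ vary in one square class, we recover the case of a fixed quadric. Let $\mathrm{Ht}_v$ be the normalised maximum norm if $v$ is finite, and the Euclidean norm to the power $[k_v:\R]$ otherwise.

\begin{corollary}\label{cor:fixed}
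Fix $X=X_m$ with $X(k)\neq\varnothing$, an open $U\subset X$ with complement of codimension at least two, and a place $v$ at which $q$ is isotropic. Let $\varphi:U(\Ad_k^v)\to\R$ be the product of a compactly supported Lipschitz function at the infinite places and the indicator function of a compact open set at the finite places. Then, for some $\delta=\delta(k,q)>0$,
\[
\sum_{x\in U(k),\ \mathrm{Ht}_v(x)\leq T}\varphi(x)=\tau_v(\mathrm{Ht}_v\leq T)\int_{U(\Ad_k^v)}\varphi\,d\tau^v+O(T^{n-2-\delta}),
\]
and $\tau_v(\mathrm{Ht}_v\leq T)\asymp T^{n-2}$ as $T\to\infty$.
\end{corollary}

This contains \cite[Theorem 1.2]{CHZ}. It extends the case $n\geq4$ of \cite[Theorem 1.4]{CHZ} to all number fields, with a power saving.

Our second main result shows that in high dimension the removal of $\cZ$ does not change Sardari's exponent.

\begin{theorem}\label{thm:opt}
There is an absolute constant $n_0$ such that the following holds for $k=\Q$, $n\geq n_0$ and $\kappa>0$, with some $\delta=\delta(n,\kappa)>0$. In Setting \ref{set}, let $\fl=\ell\Z$ with $\ell\geq1$, and assume that $a$ is divisible by no integer greater than $D$. Let $\xi\in X_m(\R)$ with $|\xi|=B$, and let
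\begin{equation}\label{eq:range}
\ell B^{1/2+\kappa}\leq\rho\leq B.
\end{equation}
Then for smooth $w\geq0$ supported in $|x|\leq1/2$,
\[
\sum_{x\in\cX_m(\Z)\cap\cE_\cZ(\ell;a)}w\Big(\frac{x-\xi}\rho\Big)
=\tau_f(\cE_\cZ(\ell;a))\int w\Big(\frac{x-\xi}\rho\Big)\,d\tau_\infty
+O\Big(\frac{(\rho/\ell)^{n-1}}{B^{1+\delta}}\Big).
\]
If $a\in\cE_\cZ(\ell;a)$ and $w(0)>0$, the main term is $\gg_\ep(\rho/\ell)^{n-1}B^{-1-\ep}$. The implied constants depend on $q,D,\kappa,w$.
\end{theorem}

Note that $n_0$ does not depend on the degree of $\cZ$. The exponent $1/2$ in \eqref{eq:range} is best possible, even for the existence of a point and even for $\cZ=\varnothing$ (see \S\ref{se:sharp}).

\begin{corollary}\label{cor:opt}
Let $k=\Q$ and $n\geq n_0$. Fix $m$, $\cU=\cX_m\setminus\cZ$ as above, and a place $v$ at which $q$ is isotropic. Let $\ell\geq1$ be prime to $v$ if $v$ is finite. Every $a\in\prod_{p\neq v}\cU(\Z_p)$ is congruent modulo $\ell$ to a rational point $x\in\prod_{p\ne v}\cU(\Z_p)$ with $\mathrm{Ht}_v(x)\ll_\ep\ell^{2+\ep}$, provided $X_m(\R)\ne\varnothing$. If $v$ is finite, one can also place $x$ within distance $r\leq1$ of any point of a fixed compact subset of $X_m(\R)$, with $\mathrm{Ht}_v(x)\ll_\ep(\ell/r)^{2+\ep}$.
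\end{corollary}

We expect Theorem \ref{thm:opt} to hold for all $n\geq5$. We do not prove this, and we have not computed $n_0$. Ternary forms, for which \cite{CH2,CHZ} have results with $m$ fixed, are not treated here.

\subsection*{Methods of proof and organisation of the article}
As in \cite{CH2,CHZ}, we combine effective equidistribution with a geometric sieve. In \S\ref{se:count} we deduce equidistribution uniformly in $m$ from a theorem of Einsiedler--Margulis--Mohammadi--Venkatesh \cite{EMMV}, by the unfolding method of \cite{DRS,BR}.

The main new step is the sieve of \S\ref{se:sieve}. For $n=4$, an integral point lies in $P+1$ Kneser neighbours \cite{Kne} of $\cO^4$ at an auxiliary prime of norm $P$. Since the neighbours fall into few isometry classes, the points arrange themselves in families of about $P$. One polynomial of degree about $\sqrt P$ detects every prime at which a member of a family meets $\cZ$. Its value has too few prime factors to account for most members. Moving a representation at an auxiliary prime is the idea of Linnik's ergodic method (cf.\ \cite{EV}). Auxiliary sections have been used to bound greatest common divisors, for example in \cite{Bar,Mat}, and the count of parameters is familiar from incidence geometry \cite{GK}.

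Theorem \ref{thm:main} and its corollaries follow in \S\ref{se:purity}. In \S\ref{se:opt} we prove Theorem \ref{thm:opt} by the circle method, and by slicing a small cap into three-dimensional spheres to which our uniform sieve applies.

\subsection*{Notation}
Put $k_\infty=k\otimes\R$ and $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. A prime is \emph{good} if it does not divide $2\det\langle\,,\rangle$. We write $\N$ for the norm of an ideal, $\F_\p$ for a residue field, and $\cZ_\p$ for the fibre over it. The local measures $\tau_v$ come from the form $\omega$ with $\omega\wedge dq=dx_1\wedge\dots\wedge dx_n$, where $\cO_\p$ and $k_\infty/\cO$ have mass one. Set
\[
\cA(m,B):=\{x\in\cX_m(\cO):|x|\leq B\}.
\]
We may always assume that $B$ is large and that $|m|\ll B^2$. Thus $m$ has $O(\log B/\log\log B)$ distinct prime factors. Implied constants, including those in $B^{O(1)}$, may depend on $k,q,D$, on the arbitrarily small $\ep>0$, and on other fixed parameters. \emph{Exponents denoted by $C$ or $\delta$ never depend on $D$.} The value of $C$ may change between occurrences.

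\section{Effective counting on varying quadrics}\label{se:count}
We begin with the case where nothing is removed.

\begin{theorem}\label{thm:equi}
Theorem \ref{thm:main} holds for $\cZ=\varnothing$.
\end{theorem}

\subsection{Preliminary lemmas}
\begin{lemma}\label{le:div}
Let $a_1,\dots,a_r\in\cO\setminus\{0\}$ have size $B^{O(1)}$, and let $c\in\cO$. The equation $\sum a_ix_i^2=c$ has $O(B^{d(r-2)+\ep})$ solutions $x\in\cO^r$ with $|x|\leq B$, provided $r\geq3$, or $r=2$ and $c\neq0$. In particular $\#\cA(m,B)\ll B^{d(n-2)+\ep}$.
\end{lemma}
\begin{proof}
For $r=2$, the element $a_1x_1+x_2\sqrt{-a_1a_2}$ is integral of norm $a_1c$ in a quadratic \'etale $k$-algebra. There are $O(B^\ep)$ possibilities for the ideal it generates in the maximal order. Each ideal has $O((\log B)^{2d})$ generators of size $B^{O(1)}$, uniformly in the algebra, since only $O(1)$ units have all their conjugates of absolute value at most $2$. For $r=3$ fix $x_3$. At most two values lead to a binary equation with zero right-hand side, and these contribute $O(B^d)$. For $r>3$ fix the extra variables.
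\end{proof}

Let $G=\operatorname{Spin}(q)$ and $\Omega=\prod_v\Omega_v\subset G(\Ad_k)$. Here $\Omega_v$ is the stabiliser of $\cO_v^n$ for finite $v$, and a bounded open neighbourhood of $1$ for infinite $v$. Let $\|\cdot\|_v$ be the maximum norm for the normalised absolute value.

\begin{lemma}\label{le:local}
The following hold uniformly in $v$ and $m$.
\begin{enumerate}
\item $\tau_v(\|x\|_v\leq R)\ll R^{n-2}$ for $R>0$, and $\tau_v(\Omega_vx)\gg\|x\|_v^{n-2}$ for $x\in X_m(k_v)$.
\item For good $\p$, each non-zero class in $\cX_m(\F_\p)$ has measure $\N(\p)^{1-n}$, and the zero class has measure $O(\N(\p)^{2-n})$. The total measure of $\cX_m(\cO_\p)$ is $1+O(\N(\p)^{-1})$ and is $\gg1$.
\item For good $\p\nmid m$, the set $\cX_m(\cO_\p)$ is one $\Omega_\p$-orbit, of measure $1+O(\N(\p)^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), allow any $m\in k_v^\times$. Scaling by $t$ multiplies measures by $|t|_v^{n-2}$. So it suffices to consider a fixed compact shell in $k_v^n\setminus\{0\}$, namely the primitive vectors if $v$ is finite. We must show that its intersection with $X_m$ has measure $O(1)$, and that orbits of its points have measure $\gg1$.

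On the shell, $q$ is a submersion and $\operatorname{Lie}(G)x=\ker dq_x$. For each single $v$, both claims therefore follow from the implicit function theorem and compactness. For good $v$, the primitive solutions have measure $\asymp1$ by Hensel's lemma. They form one orbit of the integral orthogonal group by Witt's theorem over $\cO_v$. The image of $\Omega_v$ has index at most $8$ in that group, by the determinant and spinor norm. This proves (1).

Parts (2) and (3) follow from (1), Hensel's lemma, the usual point counts for quadrics over finite fields, and Lang's theorem.
\end{proof}

We use \cite[Theorem 1.5]{EMMV} in the following form, valid for any semisimple simply connected $G$. Put $[G]=G(k)\backslash G(\Ad_k)$, with its invariant probability measure. Let $H\subset G$ be a semisimple simply connected $k$-subgroup which is maximal among proper connected subgroups over $\bar k$. For $g\in G(\Ad_k)$, let $\mu$ be the invariant probability measure on $(H(k)\backslash H(\Ad_k))g\subset[G]$. Let $\operatorname{vol}(\mu)^{-1}$ be the mass of $\Omega\cap g^{-1}H(\Ad_k)g$ for the Haar measure inducing $\mu$. Then, for some $\kappa_0>0$ and uniformly in $H$ and $g$,
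\begin{equation}\label{eq:emmv}
\Big|\mu(\alpha)-\int_{[G]}\alpha\Big|\ll\operatorname{vol}(\mu)^{-\kappa_0}\,\mathcal S(\alpha),\qquad\alpha\in C_c^\infty([G]).
\end{equation}
Here $\mathcal S$ is an adelic Sobolev norm \cite[Appendix A]{EMMV}. If $\alpha$ is supported in a fixed compact set and is invariant under the principal congruence subgroup $K(\fl)$, then $\mathcal S(\alpha)$ is $\ll\N(\fl)^C$ times the supremum of the derivatives of $\alpha$ of order at most $C$. We take $K(\fl)$ to act trivially on $\widehat\cO^n/\fl\widehat\cO^n$.

\subsection{Proof of Theorem \ref{thm:equi}}
By Hasse--Minkowski we may assume $X_m(k)\neq\varnothing$. The stabiliser of $x_0\in X_m(k)$ is $H=\operatorname{Spin}(x_0^\perp)$, which is semisimple and simply connected. It is maximal because $\operatorname{Lie}G/\operatorname{Lie}H\cong x_0^\perp$ is absolutely irreducible. Both $G$ and $H$ have Tamagawa number one. By Kneser's vanishing theorem and the Hasse principle for $G$ and $H$ \cite[Theorems 6.4, 6.6]{PR}, each $G(\Ad_k)$-orbit in $X_m(\Ad_k)$ contains exactly one $G(k)$-orbit of rational points.

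Put $\phi(x)=w(x_\infty/B)\mathbf 1_{\cE(\fl;a)}(x_f)$ and $\Theta(g)=\sum_{x\in X_m(k)}\phi(g^{-1}x)$. We must estimate $\Theta(1)$. For small $\beta>0$, choose a smooth $K(\fl)$-invariant $\alpha\geq0$ of integral one on $[G]$, supported on the image of the product of $K(\fl)$ and the $\beta$-ball about $1$ in $G(k_\infty)$. We can arrange $\mathcal S(\alpha)+\sup\alpha\ll(\N(\fl)/\beta)^C$. Lemma \ref{le:div} and unfolding give
\begin{equation}\label{eq:unfold}
\Theta(1)+O(\beta\|w\|B^{d(n-2)+\ep})=\int_{[G]}\Theta\alpha=\int_{X_m(\Ad_k)}\phi(x)\mu_x(\alpha)\,d\tau(x),
\end{equation}
where $\mu_x$ is the measure attached to $(H,g)$ when $x=g^{-1}x_0$.

Integrating along the fibres of $g\mapsto gx$ shows that the Tamagawa measure of $\Omega\cdot\Omega$ is at least $\tau(\Omega x)\operatorname{vol}(\mu_x)^{-1}$. Hence $\operatorname{vol}(\mu_x)\gg\tau(\Omega x)$. By \eqref{eq:emmv} and the trivial bound,
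\[
\mu_x(\alpha)-1\ll(\N(\fl)/\beta)^C\tau(\Omega x)^{-\kappa_1},\qquad\kappa_1=\min(\kappa_0,1/2).
\]
The integral of $\tau(\Omega x)^{-\kappa_1}$ over $\{|x|\leq B\}\times\cX_m(\widehat\cO)$ is a product of local integrals. By Lemma \ref{le:local}(1) and dyadic decomposition, the infinite places contribute $O(B^{d(n-2)(1-\kappa_1)})$ and each finite place contributes $O(1)$. A good $\p\nmid m$ contributes $1+O(\N(\p)^{-2})$ by Lemma \ref{le:local}(3). Thus the right side of \eqref{eq:unfold} is
\[
\int\phi\,d\tau+O\big(\|w\|(\N(\fl)/\beta)^CB^{d(n-2)(1-\kappa_1)+\ep}\big).
\]
Take $\beta$ to be a small negative power of $B$.\qed

\subsection{Consequence for residue classes and hypersurfaces}
\begin{corollary}\label{cor:level}
Let $q$ be diagonal. There is $\delta_0=\delta_0(k,q)\in(0,1)$ such that:
\begin{enumerate}
\item if $\p\nmid m$ is good and $\N(\p)\leq2B^{\delta_0}$, each class modulo $\p$ contains $O(B^{d(n-2)+\ep}\N(\p)^{1-n})$ points of $\cA(m,B)$;
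\item a polynomial $F\in k[x]$ of degree at most $e$ which is not identically zero on $X_m$ vanishes at $O(eB^{d(n-2)-\delta_0+\ep})$ points of $\cA(m,B)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{thm:equi} and Lemma \ref{le:local}. For (2), the product $F(x)F(x_1,\dots,x_{n-1},-x_n)$ agrees on $X_m$ with a non-zero polynomial of degree at most $2e$ in $x_1,\dots,x_{n-1}$. Choose $\p$ as in (1) with $\N(\p)\geq B^{\delta_0}$, and scale this polynomial to have non-zero reduction. It vanishes on $O(e\N(\p)^{n-2})$ points of $\cX_m(\F_\p)$.
\end{proof}

\section{A uniform geometric sieve with power saving}\label{se:sieve}
Call a closed subscheme $\cZ\subset\A^r_\cO$ \emph{small} if $\dim\cZ_k\leq r-3$ and it is defined by $O(1)$ polynomials of degree $O(1)$ and size $B^{O(1)}$. A prime $\p$ is \emph{admissible} for $\cZ$ if $\dim\cZ_\p\leq r-2$. A point $x\in\cO^r$ is \emph{$M$-bad} if $x\bmod\p\in\cZ$ for some admissible $\p$ with $\N(\p)>M$. This section is devoted to the following estimate.

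\begin{theorem}\label{thm:sieve}
For each $\eta>0$ there is $\delta=\delta(k,q,\eta)>0$ such that, for every $m\ne0$ and every small $\cZ\subset\cX_m$, the number of $B^\eta$-bad points of $\cA(m,B)$ is $O(B^{d(n-2)-\delta})$.
\end{theorem}

We allow $\cZ_\p$ to be a divisor in the quadric, since such primes cannot be avoided when $m$ and $\cZ$ vary.

\subsection{The sieve on affine space}
We repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] Let $\cC\subset\A^s_\Z$ be a fixed constructible set, and let $t\in\cO^s$ have size $B^{O(1)}$. For all but $O(\log B)$ primes $\p$, we have $t\bmod\p\in\cC$ if and only if $t\in\cC(k)$.
\end{itemize}
Indeed, one only has to exclude the prime factors of the non-zero values at $t$ of the polynomials describing $\cC$. Taking $t$ to be the list of coefficients of some equations, we see for example that a small $\cZ$ has $\dim\cZ_\p=\dim\cZ_k$ for all but $O(\log B)$ primes.

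A \emph{$P$-box} is a product of sets $\{y_i\in\cO:|y_i-c_i|\leq P_i\}$ with $c_i\in k_\infty$, $P_i\geq P$ and $|c_i|,P_i\leq B^{O(1)}$. The next lemma is the sieve of Ekedahl and Poonen \cite{Eke,Poo}, made uniform as in \cite[Lemma 2.1]{BHB}.

\begin{lemma}\label{le:eke}
Let $\cW\subset\A_\Z^s\times\A_\Z^r$ be a fixed constructible set. Let $t\in\cO^s$ have size $B^{O(1)}$, and assume that $\cW_t$ has codimension at least two over $k$. In a $P$-box, consider the $y$ which lie in $\cW_t$ modulo some $\p$ such that $\N(\p)>M$ and $\cW_{t,\p}$ is not Zariski dense. Their proportion is $O((M^{-1}+P^{-1})\log B)$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being empty. Write $y=(y',y_r)$, and let $\cW'$ be the set of $(t,y')$ above which $\cW$ has infinite geometric fibre. Then $\cW'_t$ has codimension at least two over $k$, and is not dense modulo any of the primes considered. The induction hypothesis handles the case $y'\bmod\p\in\cW'_t$.

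The projection of $\cW_t$ over $k$ lies in a hypersurface of bounded degree, which contains a proportion $O(1/P)$ of the $y'$. For any other $y'$, the fibre is non-empty modulo only $O(\log B)$ primes, by $(*)$. When finite, it has $O(1)$ points, and these account for a proportion $O(M^{-1}+P^{-1})$ of the $y_r$.
\end{proof}

\begin{lemma}\label{le:fib}
Let $\cZ\subset\A_\cO^r\times\A_\cO^e$ be small, with $e\geq4$. For all but a proportion $O((M^{-1}+P^{-1})\log B)$ of the points $b$ of a $P$-box in $\cO^r$, the fibre $\cZ_b\subset\A^e_\cO$ is small, and every prime of norm greater than $M$ which is admissible for $\cZ$ is admissible for $\cZ_b$.
\end{lemma}
\begin{proof}
Over $k$, the locus $\dim\cZ_b\geq e-2$ lies in a hypersurface of bounded degree. The locus $\dim\cZ_b\geq e-1$ has codimension at least two over $k$, and is not dense modulo an admissible prime. Apply Lemma \ref{le:eke} to it.
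\end{proof}

\subsection{Two algebraic lemmas}
\begin{lemma}\label{le:aux}
Let $\cZ\subset\A^4_\cO$ be small, and let $g_1,\dots,g_N\in M_4(\cO)$ have size $B^{O(1)}$. There is a non-zero $F\in\Z[y_1,y_2,y_3]$ with
\[
\deg F\ll\sqrt N,\qquad\log|F|\ll\sqrt N\log B,
\]
such that all the polynomials $F(g_ix)$ vanish on $\cZ_\p$, for every $\p$ outside a set of $O(\log B)$ primes.
\end{lemma}
\begin{proof}
We apply Noether normalisation. After a change of the coordinates $x$ by a bounded element of $\mathrm{GL}_4(\Z)$, there are $e=O(1)$, a non-zero $c\in\cO$, and polynomials
\[
h_j=cx_j^e+\dots\in\cO[x_1,x_j]\qquad(j=2,3,4)
\]
of total degree $e$ which vanish on $\cZ_k$. We may take $|h_j|\leq B^{O(1)}$. To see this uniformity, normalise at the generic points of the constructible parameter space of equations defining sets of dimension at most one, spread out, and use Noetherian induction. The coefficients of $h_j$ are then values of finitely many fixed polynomials at the coefficients of the equations of $\cZ$. By $(*)$, for all but $O(\log B)$ primes, $c$ is a unit and the $h_j$ vanish on $\cZ_\p$.

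Let $F$ have degree at most $T$ and undetermined integer coefficients. The remainder of $c^{3T}F(g_ix)$ on division by $h_2,h_3,h_4$ has degree at most $T$ in $x_1$ and less than $e$ in the other variables. Its $O(T)$ coefficients are linear forms over $\cO$, of size $B^{O(T)}$, in the coefficients of $F$. The vanishing of all the remainders thus imposes $O(NT)$ equations over $\Z$ on $\binom{T+3}3$ unknowns. Take $T$ to be a large multiple of $\sqrt N$, so that there are at least twice as many unknowns as equations. Siegel's lemma gives a non-zero solution of size $B^{O(T)}$.
\end{proof}

\begin{lemma}\label{le:stab}
Let $n=4$, and let $K$ be an algebraically closed field, of characteristic zero or sufficiently large, over which $q$ is non-degenerate. Let $Z\subset(q=m)\subset\A^4_K$, with $m\in K$, be defined by $O(1)$ equations of degree $O(1)$. Suppose that $\dim Z\leq e$, where $e\in\{1,2\}$. There are $O(1)$ pairs $(u,u')$ of non-zero vectors in $K^4$ such that every $g\in\mathrm O(q)(K)$ with $\dim(Z\cap g^{-1}Z)=e$ satisfies $\langle gu,u'\rangle=0$ for one of them.
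\end{lemma}
\begin{proof}
First assume characteristic zero. Such a $g$ maps an $e$-dimensional component of $Z$ onto a component. So these $g$ form finitely many cosets $g_0S$, where $S$ is the identity component of the stabiliser of a component. The number of cosets is $O(1)$, because their union varies in a constructible family.

We have $S\neq\mathrm{SO}_4$, since $\mathrm{SO}_4$ is transitive on the non-zero points of $q=m$. A proper connected subgroup of $\mathrm{SO}_4$ is reducible on $K^4$. Otherwise it would be semisimple of type $A_1$ and act by the symmetric cube, which is not orthogonal. Choose a proper non-zero $S$-stable subspace $V$, and non-zero vectors $u\in V$ and $u'\perp g_0V$.

With the bounds fixed, the assertion is a first-order statement about $K$. It therefore also holds in all sufficiently large characteristics.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sieve}}
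Put $M=B^\eta$. After a fixed linear substitution and a rescaling of $q$, which do not affect primes of norm greater than $M$, we may assume that $q$ is diagonal. If $n>4$, fix $x_5,\dots,x_n$. The exceptional fibres of Lemma \ref{le:fib}, and those on which the quaternary equation has zero right-hand side, are negligible by Lemma \ref{le:div}. It thus suffices to treat $n=4$.

Let $\cB$ be the set of $M$-bad points of $\cA(m,B)$. For $x\in\cB$, choose a prime $\p(x)$ witnessing this. Choose also a good principal prime $\fw=(\varpi)$ with
\[
\fw\nmid m,\qquad P:=\N(\fw)\asymp B^\beta,\qquad|\varpi|\ll P^{1/d},
\]
and put $R=P^\theta$. In this proof the exponents $C$ depend only on $d$. We first choose $\theta>0$ so small that $R^{C+1}\leq P^{1/2}$. We then choose $\beta>0$ so small that
\begin{equation}\label{eq:beta}
P^{2C}\leq\min(M,B^{\delta_0}).
\end{equation}
Both inequalities are required for the finitely many values of $C$ occurring below.

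\medskip\noindent\emph{Step I. Neighbours.}
Let $L=\cO^4$. There are $\asymp P^2$ isotropic lines $\lambda\subset L/\fw L$. Given $\lambda$, choose a hyperbolic pair $e,e'$ in $L_\fw$ with $e$ spanning $\lambda$. The neighbour $L_\lambda$ is obtained by replacing $e,e'$ with $\varpi^{-1}e,\varpi e'$, keeping their orthogonal complement and all other localisations. It depends only on $\lambda$ and has the same covolume as $L$. Moreover $q(L_\lambda)\subset\cO$, and
\[
L\cap L_\lambda=\{x\in L:x\perp\lambda\},\qquad\varpi L\subset L_\lambda\subset\varpi^{-1}L.
\]
For $y\in L_\lambda\setminus L$, the vector $\varpi y$ spans $\lambda$. The lattice $L$ is in turn a neighbour of $L_\lambda$.

An \emph{incidence} is a pair $(x,\lambda)$ with $x\in\cB$ and $x\perp\lambda$. As $\fw\nmid m$, the space $x^\perp$ modulo $\fw$ is non-degenerate of dimension three. So each $x$ lies in exactly $P+1$ incidences. By Corollary \ref{cor:level}(1),
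\begin{equation}\label{eq:line}
\text{each }\lambda\text{ lies in }O(B^{2d+\ep}/P)\text{ incidences.}
\end{equation}

Discard $\lambda$ if $L_\lambda$ contains some $y\neq0$ with $|y|<1/R$. In that case $y\notin L$, and the algebraic integer $q(y)$ must be zero. Thus $\lambda$ is spanned by an integral zero of $q$ of size $O(P^{1/d}/R)$. By Lemma \ref{le:div}, we discard $O(P^2/R)$ lines.

\medskip\noindent\emph{Step II. Isometries.}
By Minkowski's second theorem, each remaining $L_\lambda$ has a $\Z$-basis of size $O(R^C)$. Fix one. The \emph{type} of $\lambda$ consists of the Gram matrix of this basis, together with the matrices of multiplication by a fixed $\Z$-basis of $\cO$. These matrices are integral of size $O(R^C)$, so there are $O(R^C)$ types.

For each type choose a representative $L'$ among the $L_\lambda$. Matching the bases gives, for every $\lambda$ of that type,
\[
\gamma_\lambda\in\mathrm O(q)(k),\qquad\gamma_\lambda L_\lambda=L',\qquad|\gamma_\lambda^{\pm1}|\ll R^C,\qquad\varpi^2\gamma_\lambda\in M_4(\cO).
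\]
The lattice $\gamma_\lambda L$ is a neighbour of $L'$. If $\gamma_\lambda L=\gamma_{\lambda'}L$, then $\gamma_{\lambda'}^{-1}\gamma_\lambda$ is integral of size $O(R^C)$. Since $\gamma_\lambda$ determines $\lambda$ within its type,
\begin{equation}\label{eq:mult}
\lambda\mapsto\gamma_\lambda L\text{ is at most }O(R^C)\text{-to-one on each type.}
\end{equation}

For $y\in L'$ with $q(y)=m$, let $\cL(y)$ be the set of $\lambda$ of the given type with $y\in\gamma_\lambda L$. It depends only on $y$ modulo $\fw L'$. Exactly $P+1$ neighbours of $L'$ contain $y$, so $\#\cL(y)\ll R^CP$.

To an incidence $(x,\lambda)$ attach its \emph{centre}, which is the type of $\lambda$ together with the point $y=\gamma_\lambda x\in L'$. Then $\lambda\in\cL(y)$, $q(y)=m$ and $|y|\ll R^CB$. Orthogonalisation gives an orthogonal $k$-basis $f_1,\dots,f_4\in L'$ of size $O(R^C)$. Apply Lemma \ref{le:div} to the integral coordinates $\langle y,f_i\rangle$. It shows that
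\begin{equation}\label{eq:centres}
\text{there are }O(R^CB^{2d+\ep})\text{ centres.}
\end{equation}

\medskip\noindent\emph{Step III. Transversality.}
Call $\lambda,\lambda'$ \emph{linked} if they lie in a common set $\cL(y)$ and $\gamma_\lambda L\neq\gamma_{\lambda'}L$. Write $\gamma=\gamma_{\lambda'}^{-1}\gamma_\lambda$. Then $\varpi^2\gamma$ is integral of size $O(P^C)$.

The two neighbours $\gamma_\lambda L$ and $\gamma_{\lambda'}L$ of $L'$ correspond to distinct isotropic lines in the non-degenerate ternary space $y^\perp$ modulo $\fw$. These lines are not orthogonal, so they lift to a hyperbolic pair $e,e'$ of $L'_\fw$. The two neighbours are obtained by replacing this pair with $(\varpi^{-1}e,\varpi e')$ and with $(\varpi e,\varpi^{-1}e')$. It follows that the bilinear form
\[
\varpi^2\langle\gamma u,u'\rangle=\varpi^2\langle\gamma_\lambda u,\gamma_{\lambda'}u'\rangle
\]
on $L\times L$ has rank one modulo $\fw$, with left kernel $\lambda^\perp$ and right kernel $\lambda'^\perp$.

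Now let $u,u'\in\bar k^4$ be non-zero, and scale them to be primitive at a place above $\fw$. If $\langle\gamma u,u'\rangle=0$, then $\lambda$ is orthogonal to the reduction of $u$, or $\lambda'$ to that of $u'$. Consequently:
\begin{itemize}
\item[$(\dagger)$] After discarding $O(P)$ lines depending on $(u,u')$, no linked pair satisfies $\langle\gamma u,u'\rangle=0$.
\end{itemize}

We claim that $(\dagger)$ also holds for non-zero $u,u'\in\overline\F_\p^{\,4}$ when $\N(\p)>M$. Among the matrices $\varpi^2\gamma$ which satisfy the equation modulo $\p$, if there are any, choose sixteen that span all of them over $k$, allowing repetitions. Consider the condition on sixteen matrices $g_i$ that $z'^{\,\mathsf T}g_iz=0$ for all $i$ and some non-zero vectors $z,z'$. As $\mathbb P^3\times\mathbb P^3$ is proper over $\Z$, this condition is the vanishing of a fixed finite set of integer polynomials. At our matrices their values lie in $\p$ and have norm $O(P^C)$, so they vanish by \eqref{eq:beta}. Hence all the $\gamma$ in question satisfy one equation of the same shape over $\bar k$, which proves the claim.

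Let $\cP$ be the set of primes of norm greater than $M$ with $\dim\cZ_\p=2$. By $(*)$, it has $O(\log B)$ elements. Apply Lemma \ref{le:stab} over $\bar k$ with $e=1$, and over $\overline\F_\p$ with $e=2$ for each $\p\in\cP$. Discard the $O(P\log B)$ lines supplied by $(\dagger)$. For each remaining linked pair, the scheme $\cW_\gamma=\cZ\cap\gamma^{-1}\cZ$ over $\cO[\varpi^{-1}]$ satisfies
\begin{equation}\label{eq:trans}
\dim\cW_{\gamma,k}\leq0,\qquad\dim\cW_{\gamma,\p}\leq1\quad\text{if $\p$ is admissible for $\cZ$ and }\N(\p)>M.
\end{equation}
For $\p\notin\cP$, the second bound already holds for $\cZ_\p$. By \eqref{eq:line}, the lines discarded in Steps I and III carry $O(PB^{2d+\ep}/R)$ incidences in total.

\medskip\noindent\emph{Step IV. Exceptional points.}
Remove from $\cB$ each $x$ such that $x\bmod\p(x)\in\cW_\gamma$ for some remaining linked pair. The equations of $\cW_\gamma$ have size $B^{O(1)}$ after clearing denominators. By \eqref{eq:trans}, Lemma \ref{le:eke} applies to its projection to the $(x_1,x_2)$-plane. By Lemma \ref{le:div}, each $(x_1,x_2)$ has $O(B^\ep)$ lifts to $\cA(m,B)$ unless $q(x_1,x_2,0,0)=m$, and the latter case gives $O(B^{d+\ep})$ points in all. As there are $O(P^4)$ pairs, we remove
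\[
O\big(P^4B^{2d+\ep}(M^{-1}+B^{-1})\big)
\]
points.

For each type and each non-empty set $\cL=\cL(y)$, let $F_\cL$ be the polynomial given by Lemma \ref{le:aux} for the matrices $\varpi^2\gamma_\lambda$, $\lambda\in\cL$. There are $O(R^CP^4)$ such sets. The polynomials $F_\cL(\varpi^2\gamma_\lambda x)$ are not identically zero on $X_m$, because $\gamma_\lambda$ preserves $X_m$ and the projection of $X_m$ to the first three coordinates is dominant. Remove all their zeros from $\cB$. By Corollary \ref{cor:level}(2), this removes $O(P^CB^{2d-\delta_0+\ep})$ points.

Let $\cB'$ be the set that remains. By \eqref{eq:beta}, $\#(\cB\setminus\cB')\ll B^{2d-\delta}$ for some $\delta=\delta(k,q,\eta)>0$.

\medskip\noindent\emph{Step V. Counting by centres.}
Fix a centre $y$. Consider the incidences $(x,\lambda)$ with this centre for which $x\in\cB'$ and $\lambda$ has not been discarded. Each is determined by $\lambda$. If there is one, then $F_{\cL(y)}(\varpi^2y)$ is a non-zero element of $\cO$, and the logarithm of its size is $O(R^CP^{1/2}\log B)$. By Lemma \ref{le:aux}, each prime $\p(x)$ divides this element or belongs to a set of $O(\log B)$ primes. So only $O(R^CP^{1/2}\log B)$ primes occur as $\p(x)$.

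Suppose that two of these incidences, $(x,\lambda)$ and $(x',\lambda')$, have $\p(x)=\p(x')$. Since $x'=\gamma_{\lambda'}^{-1}\gamma_\lambda x$ and $x$ was not removed, the lines are not linked. Thus $\gamma_\lambda L=\gamma_{\lambda'}L$, and by \eqref{eq:mult} each prime occurs $O(R^C)$ times. Summing over the centres with \eqref{eq:centres}, and adding the discarded incidences, we obtain
\[
(P+1)\,\#\cB'\ll R^CP^{1/2}B^{2d+\ep}+PB^{2d+\ep}/R.
\]
Hence $\#\cB'\ll B^{2d+\ep}/R\asymp B^{2d-\beta\theta+\ep}$. Neither $\beta$ nor $\theta$ depends on the bounds for the equations of $\cZ$, and the theorem follows.\qed

\section{Arithmetic purity of the Hardy--Littlewood formula}\label{se:purity}
We now remove the small primes, in a form which serves for both main theorems. We work in Setting \ref{set}.

\subsection{Inclusion--exclusion}
For $\p\nmid\fl$, let $g(\p)$ be the proportion, by measure, of $\cX_m(\cO_\p)$ which reduces into $\cZ$. Extend $g$ multiplicatively to square-free ideals prime to $\fl$.

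If a good prime $\p\nmid\fl$ is not admissible, then $\cZ_\p$ contains the whole irreducible quadric modulo $\p$, and $\cE_\cZ(\fl;a)$ is empty. Our asymptotic formulas are then trivial, so we exclude this case. By Lemma \ref{le:local}(2) and $(*)$, we have $g(\p)\ll\N(\p)^{-2}$, apart from $O(\log B)$ primes at which $g(\p)\ll\N(\p)^{-1}$. Therefore
\begin{equation}\label{eq:rankin}
\sum_{\N(\fe)>M}g(\fe)\leq M^{-1/2}\prod_{\p\nmid\fl}\big(1+g(\p)\N(\p)^{1/2}\big)\ll M^{-1/2}B^\ep.
\end{equation}

\begin{lemma}\label{le:ie}
Let $\nu$ be a finite positive measure on $\cX_m(\cO)\cap\cE(\fl;a)$, and let $M\geq2$ exceed the norms of the primes which are not good. Suppose that $I,E\geq0$ satisfy
\[
|\nu(\cE(\fl\fe;a'))-I\tau_f(\cE(\fl\fe;a'))|\leq E
\]
for all $a'\in\cE(\fl;a)$ and all square-free $\fe$ prime to $\fl$ with $\N(\fe)\leq M^2$. Let $E'$ be the mass of the points which lie in $\cZ$ modulo an admissible $\p\nmid\fl$ with $\N(\p)>M$. Then
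\[
\nu(\cE_\cZ(\fl;a))=I\tau_f(\cE_\cZ(\fl;a))+O\big(I\tau_f(\cE(\fl;a))M^{-1/2}B^\ep+M^{2n+2}E+E'\big).
\]
\end{lemma}
\begin{proof}
For a point $x$, let $\fg$ be the product of the $\p\nmid\fl$ with $\N(\p)\leq M$ and $x\bmod\p\in\cZ$. If $\fg\neq(1)$, fix $\p\mid\fg$ and pair each divisor $\fe$ prime to $\p$ with $\fe\p$. This gives
\[
\Big|\mathbf 1_{\fg=(1)}-\sum_{\fe\mid\fg,\ \N(\fe)\leq M}\mu(\fe)\Big|\leq\#\{\fe\mid\fg:M<\N(\fe)\leq M^2\}.
\]
For $\N(\fe)\leq M^2$, the points reducing into $\cZ$ modulo $\fe$ have mass $g(\fe)I\tau_f(\cE(\fl;a))+O(\N(\fe)^nE)$. Integrate the inequality against $\nu$ and use \eqref{eq:rankin}. The result follows because $\tau_f(\cE_\cZ(\fl;a))=\tau_f(\cE(\fl;a))\prod_{\p\nmid\fl}(1-g(\p))$.
\end{proof}

\begin{lemma}\label{le:lower}
Let $k=\Q$. If $a\in\cE_\cZ(\ell;a)$ and $a$ is divisible by no integer greater than $D$, then $\tau_f(\cE_\cZ(\ell;a))\gg\ell^{1-n}B^{-\ep}$.
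\end{lemma}
\begin{proof}
By Hensel's lemma, the class of $a$ modulo $p^j$, $j\geq1$, has measure $\gg p^{j(1-n)}$. The measure equals $p^{j(1-n)}$ for good $p>D$. Use this for $p\mid\ell$ and for $p$ below a large constant. The other local factors are $1+O(p^{-2})$, apart from $O(\log B)$ factors which are $1+O(p^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Give $x$ the mass $w(x/B)$, and put $I=\int w(x/B)\,d\tau_\infty$ and $M=B^\eta$. Lemma \ref{le:local} gives $I\tau_f(\cE(\fl;a))\ll\|w\|B^{d(n-2)+\ep}$. By Theorem \ref{thm:equi}, Lemma \ref{le:ie} applies with
\[
E\ll\|w\|(\N(\fl)M^2)^CB^{d(n-2)-\delta}.
\]
Choose $\eta=\delta/(4C+4n+4)$, and bound $E'$ by Theorem \ref{thm:sieve}.\qed

\subsection{Proofs of Corollaries \ref{cor:lg} and \ref{cor:fixed}}
For Corollary \ref{cor:lg}, let $\cZ$ be defined by $q-m$ and all the $x_if$ and $x_ig$. For $|m|$ large, $q-m$ vanishes identically on no component of $f=g=0$. So $\cZ_\Q$ has codimension at least two in $X_m$. Take $\ell=1$, $a=(x_p)_p$, a fixed $w$ which is positive on $|x|<1$, and $B$ a large constant multiple of $|m|^{1/2}$. The real integral is $\gg B^{n-2}$ by scaling. By Lemma \ref{le:lower}, the main term in Theorem \ref{thm:main} exceeds the error term.

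For Corollary \ref{cor:fixed}, we may assume $\varphi\geq0$. Isotropy provides points of $X(k_v)$ of every large order of magnitude, so the volume estimate follows from Lemma \ref{le:local}(1). Consider the id\`ele equal to $T^{1/d}$ at the infinite places and to $1$ elsewhere, and multiply its $v$-component by an element of normalised absolute value $\asymp T^{-1}$. The result has norm $\asymp1$. It therefore differs from some $t\in k^\times$ by an element of a fixed compact set of id\`eles.

Multiply $t$ by a fixed, sufficiently divisible integer. Then $t\in\cO$, and $t$ is a unit outside a fixed finite set of places. The map $x\mapsto tx$ sends the region of summation into
\[
\{|y|\leq B\}\times\cX_{t^2m}(\widehat\cO),\qquad B\asymp T^{1/d},
\]
and it preserves Tamagawa measures by the product formula. Let the polynomials $f$ define the closure of $X\setminus U$ in $\A^n_\cO$, and let $\cZ\subset\cX_{t^2m}$ be defined by the $t^{\deg f}f(y/t)$. These have size $B^{O(1)}$. The conditions at the finite places become a disjoint union of $O(1)$ sets $\cE_\cZ(\fl;a)$, with $\fl$ fixed. If $v$ is finite, Theorem \ref{thm:main} now gives the result.

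If $v$ is infinite, bound the cut-off $\mathrm{Ht}_v\leq T$ above and below by weights which agree outside $|\mathrm{Ht}_v/T-1|\leq T^{-\eta}$ and have Lipschitz constant $O(T^\eta)$ after rescaling. This shell has measure $O(T^{n-2-\eta})$. Indeed, the rescaled quadrics converge to the cone $q=0$, on which $\mathrm{Ht}_v$ has no critical point away from the vertex. Apply Theorem \ref{thm:main} with $\eta$ small.\qed

\section{The optimal exponent of strong approximation}\label{se:opt}
In this section $k=\Q$ and we prove Theorem \ref{thm:opt}. Let $0<\delta_1\leq1/20$ be a valid exponent in Theorem \ref{thm:sieve} for the sum of four squares and $\eta=1/40$. Put $\sigma=\delta_1/10$. This is an absolute constant, and $n$ will be large in terms of $\sigma$ alone. We may assume $\kappa\leq1/20$.

\subsection{Geometry of numbers}
Put $Y=\rho/\ell$, so that $B^{1/2+\kappa}\leq Y\leq B/\ell$. Choose $a_0\in\Z^n$ with $a_0\equiv a\bmod\ell^2$ and $|a_0|\leq\ell^2$. As in \cite{Sar}, substitute $x=a_0+\ell y$. The equation $q(x)=m$ forces $y$ to lie in
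\[
\Lambda:=\{y\in\Z^n:\langle a_0,y\rangle\equiv0\bmod\ell\}.
\]
The group $\Z^n/\Lambda$ is cyclic, and its order divides $\ell$ and is $\asymp\ell$. The polynomial $F(y)=\ell^{-2}(q(a_0+\ell y)-m)$ has integer coefficients in any basis of $\Lambda$. With $y_*=(\xi-a_0)/\ell$, we have
\[
F(y_*+z)=q(z)+\ell^{-1}\langle\xi,z\rangle.
\]
Define a norm and a weight by
\[
\|z\|=\max\Big(\frac{|z|}Y,\frac{|\langle\xi,z\rangle|}{\ell Y^2}\Big),\qquad
W(y)=w\Big(\frac{y-y_*}Y\Big)\chi\Big(\frac{F(y)}{Y^2}\Big),
\]
where $\chi\geq0$ is a fixed smooth bump function with $\chi(0)=1$. Then $W$ is supported in $\|y-y_*\|\ll1$. On any such region, the derivatives of $W$ and $F/Y^2$ along vectors of norm one are $O(1)$. Let $\nu$ give the mass $W(y)$ to each zero $y\in\Lambda$ of $F$.

The unit ball has volume $\asymp\ell Y^{n+1}/B$. By Minkowski reduction, $\Lambda$ has a basis $b_1,\dots,b_n$ such that $\|\sum z_ib_i\|\asymp\max_i|z_i|/P_i$, where $P_i=\|b_i\|^{-1}$ and
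\begin{equation}\label{eq:P}
Y\geq P_1\geq\dots\geq P_n\gg Y^2/B\geq B^{2\kappa},\qquad P_1\cdots P_n\asymp Y^{n+1}/B.
\end{equation}
The lower bound holds because the standard basis of $\ell\Z^n\subset\Lambda$ has norms $O(B/Y^2)$.

Let $n_1$ be the number of $i$ with $P_i\geq Y^{1-\sigma}$, and put
\[
\Lambda_1=\bigoplus_{i\leq n_1}\Z b_i,\qquad\cN_1=\frac{P_1\cdots P_{n_1}}{Y^2},\qquad\cN=\frac{P_1\cdots P_n}{Y^2}\asymp\frac{(\rho/\ell)^{n-1}}B.
\]
Since $\prod_i(Y/P_i)\asymp B/Y\leq Y$, we have $n-n_1\leq\sigma^{-1}+1$.

\begin{lemma}\label{le:slice}
If $n$ is large in terms of $\sigma$, then:
\begin{enumerate}
\item the first eight elementary divisors of the Gram matrix of $\Lambda_1$ divide $\det\langle\,,\rangle$;
\item $(\Lambda_1\otimes\R)\cap\xi^\perp$ contains a four-dimensional subspace on which $|q(z)|\gg|z|^2$;
\item there are pairwise orthogonal $u_1,\dots,u_{120}\in\Lambda_1$ with $\|u_j\|\leq Y^{\sigma/2-1}$ and a common value $q(u_j)=s$, where $0<|s|\ll Y^\sigma$.
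\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Z^n/\Lambda_1$ is generated by $t=n-n_1+1$ elements. So $\Lambda_1$ contains $n-t$ members of a basis of $\Z^n$. By Laplace expansion, the greatest common divisor of the minors of order $n-2t$ of their Gram matrix divides $\det\langle\,,\rangle$. This gives (1) when $n-2t\geq8$.

Fix a rational subspace of dimension at least $n/2$ on which $q$ is definite. Intersecting it with $(\Lambda_1\otimes\R)\cap\xi^\perp$ gives (2).

A positive definite rational form of rank at least four represents $1$. Hence the same subspace contains fixed pairwise orthogonal vectors $e_{ji}\in\Z^n$ with a common non-zero value of $q$, where $j\leq120$ and $i\leq r:=\lfloor(n/2-3)/120\rfloor$. Put $u_j(c)=\sum_ic_ie_{ji}$ and $V=\lfloor Y^{\sigma/3}\rfloor$. Sort the vectors $c\in\{0,\dots,V\}^r$ by the residues of the $\langle a_0,u_j(c)\rangle$ modulo $\ell$, and by the intervals of length $\ell YV$ containing the $\langle\xi,u_j(c)\rangle$. There are $O((B/Y)^{120})=O(Y^{120})$ cells. If $r\sigma/3>120$, two vectors share a cell. Their difference gives orthogonal $u_j\in\Lambda$ with $\|u_j\|\ll V/Y$ and a common non-zero value of $q$. For $i>n_1$, the $b_i$-coordinate of $u_j$ is $O(Y^{-\sigma/2})$, hence zero.
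\end{proof}

\subsection{The circle method}
\begin{lemma}\label{le:circle}
Let $y_0\in\Lambda$.
\begin{enumerate}
\item We have $\nu(y_0+\Lambda_1)\ll\cN_1$.
\item For a good prime $p\leq Y^{1/20}$, any $j$ cosets of $p\Lambda_1$ in $y_0+\Lambda_1$ have total mass $O(\cN_1(jp^{1-n_1}+p^{-2}))$.
\item Let $h\leq B^{\kappa/2}$ be prime to $\ell$, and let $a'\in\cE(\ell;a)$. In the variable $x$,
\[
\nu(\cE(\ell h;a'))=\tau_f(\cE(\ell h;a'))\int w\Big(\frac{x-\xi}\rho\Big)\,d\tau_\infty+O(\cN B^{-\kappa/2}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ee(z)=\exp(2\pi iz)$. For $h\leq Y^{1/20}$ and a coset $\cC$ of $h\Lambda_1$ in $\Lambda$, put
\[
S(\alpha)=\sum_{y\in\cC}W(y)\ee(\alpha F(y)),\qquad\cV=\prod_{i\leq n_1}(P_i/h).
\]
Then $\nu(\cC)=\int_0^1S(\alpha)\,d\alpha$. The major arcs consist of the $\alpha=b/r+\theta$ with $(b,r)=1$, $r\leq Y^{1/3}$ and $|\theta|\leq Y^{-5/3}$.

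\emph{Minor arcs.} Average $S(\alpha)$ over the shifts $y\mapsto y+h\sum_{j\leq120}t_ju_j$ with $0\leq t_j<H:=\lfloor Y^{1-\sigma}/h\rfloor$. Only $O(\cV)$ values of $y$ contribute. By orthogonality and partial summation, the sum over $t$ is bounded by a constant times a product of $120$ quadratic Weyl sums. Each has length at most $H$ and leading coefficient $\alpha h^2s$. If one of them exceeds $HY^{-1/40}$, Weyl's inequality \cite[Theorem 5.1]{Bak} gives an integer $1\leq r'\ll Y^{1/20+\ep}$ with
\[
\operatorname{dist}(r'\alpha h^2s,\Z)\ll Y^{1/20+\ep}H^{-2}.
\]
This places $\alpha$ on a major arc. So $S(\alpha)\ll\cV Y^{-3}$ on the minor arcs.

\emph{Major arcs.} Here $rh(1+|\theta|Y^2)\ll P_iY^{-1/4}$ for $i\leq n_1$. Poisson summation over the cosets of $rh\Lambda_1$ gives
\[
S(b/r+\theta)=G(b/r)J(\theta)+O(\cV Y^{-3}).
\]
The factor $G(b/r)$ is the mean of $\ee(bF/r)$ on $\cC$. The factor $J(\theta)$ is the integral of $W\ee(\theta F)$ over the real affine span of $\cC$, normalised so that $h\Lambda_1$ has covolume one. We have
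\begin{equation}\label{eq:GJ}
G(b/r)\ll\big((r,h^2)/r\big)^4,\qquad J(\theta)\ll\cV(1+|\theta|Y^2)^{-2}.
\end{equation}
For the first bound, $|G|^2$ is at most the proportion of $z\in\Lambda_1/r\Lambda_1$ with $h^2\langle z,\Lambda_1\rangle\subset r\Z$, and Lemma \ref{le:slice}(1) applies. For the second, integrate first along the subspace in Lemma \ref{le:slice}(2), where $\|z\|=|z|/Y$, and use the Fresnel bound for a non-degenerate quadratic phase. It follows that
\[
\nu(\cC)\ll\cV Y^{-2}\sum_{r\geq1}\ \sum_{b\in(\Z/r\Z)^\times}|G(b/r)|.
\]
For $h=1$ this proves (1).

For $h=p$ the double sum is $O(p^2)$. Suppose that the gradient of $F$ along $\Lambda_1$ is non-zero modulo $p$ at $y\in\cC$. Then $z\mapsto(F(y+pz)-F(y))/p$ is equidistributed modulo every power of $p$. So $G(b/r)=0$ when $p^2\mid r$, and the double sum is $O(p)$. By Lemma \ref{le:slice}(1), the gradient vanishes on at most $p^{n_1-8}$ cosets. This proves (2).

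For (3), put $R=B^{\kappa/2}\leq Y^{1/20}$. The congruence condition selects a coset of $h\Lambda$. Split it into cosets $\cC$ as above, of which $O(\prod_{i>n_1}(P_i/h))$ meet the support of $W$. By \eqref{eq:GJ}, restricting to $r\leq R$ and $|\theta|\leq RY^{-2}$ costs in total $O(\cN h^{8-n}/R+\cN/Y)=O(\cN/R)$. On these smaller arcs, \eqref{eq:P} gives
\[
rh(1+|\theta|Y^2)\ll R^3\ll P_n/R.
\]
So Poisson summation applies to the whole coset of $h\Lambda$, in all $n$ variables. The bounds \eqref{eq:GJ} hold for this coset by the same proof, with $\cV$ replaced by $\prod_{i\leq n}(P_i/h)$. We may therefore complete the singular series and the singular integral with error $O(\cN/R)$. Their product is the product of the local densities of $F=0$ on the coset. The substitution $x=a_0+\ell y$ changes the gauge form only by a rational scalar. By the product formula, this product is the main term in (3).
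\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
Put $M=B^{\kappa/(8n+8)}$. By Lemma \ref{le:circle}(3), we may apply Lemma \ref{le:ie} with $I$ the real integral and $E\ll\cN B^{-\kappa/2}$. Parts (1) and (3) also give $I\tau_f(\cE(\ell;a))\ll\cN$. It remains to bound $E'$.

Pull $\cZ$ back to the coordinates $z_i$ given by $x=a_0+\ell\sum z_ib_i$. The result is small, and the substitution is invertible modulo every $p\nmid\ell$. On the support of $W$, the coordinates $(z_i)_{i>n_1}$ lie in a box with sides $\asymp P_i\gg B^{2\kappa}$. Apply Lemma \ref{le:fib} with this box as base. By Lemma \ref{le:circle}(1), the exceptional fibres have total mass $O(\cN M^{-1}\log B)$.

Fix any other fibre $y_0+\Lambda_1$, and let $\cZ'\subset\A_\Z^{n_1}$ be the corresponding small subscheme. It suffices to show that its $M$-bad points have mass
\begin{equation}\label{eq:goal}
O\big(\cN_1(M^{-1}\log B+Y^{-3\sigma})\big).
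\end{equation}

Put $M_1=Y^{1/20}$. For admissible $p$ we have $\#\cZ'(\F_p)\ll p^{n_1-3}$, apart from $O(\log B)$ primes at which the bound is $p^{n_1-2}$. By Lemma \ref{le:circle}(2), the primes $M<p\leq M_1$ contribute $O(\cN_1M^{-1}\log B)$.

To treat the primes $p>M_1$, complete $u_1,\dots,u_4$ to a basis $f_1,\dots,f_{n_1}$ of $\Lambda_1\otimes\Q$ using $n_1-4$ of the $b_i$. The coordinates of the $u_j$ are $O(Y^{\sigma/2})$. So the $f_i$ span a sublattice of $\Lambda_1$ of index $O(Y^{2\sigma})$, which is less than $M_1$. Put $H=Y^{1-\sigma}$, so that $\|Hf_i\|\leq1$. For $y\in y_0+\Lambda_1$ with $\|y-y_*\|\ll1$, let
\[
K(y)=\#\Big\{t\in\Z^{n_1}:|t|\leq H,\ y+\sum t_if_i\text{ is an $M_1$-bad zero of }F\Big\}.
\]
There are $O(\cN_1Y^2)$ such $y$, and each $M_1$-bad zero in the support of $W$ arises from $\gg H^{n_1}$ pairs $(y,t)$. The mass of these zeros is therefore
\begin{equation}\label{eq:avg}
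\ll\cN_1Y^2H^{-n_1}\max_yK(y).
\end{equation}

Fix $y$ and $t_5,\dots,t_{n_1}$. The equation $F=0$ becomes
\[
s\sum_{j=1}^4t_j^2+\sum_{j=1}^4c_jt_j+c_0=0,\qquad c_j\ll Y^2\|u_j\|\leq Y^{1+\sigma/2}\quad(1\leq j\leq4).
\]
With $T_j=2st_j+c_j$, it reads $T_1^2+\dots+T_4^2=m'$ for an integer $m'$, and $|T|\leq Y^{1+\sigma}$. Both substitutions have coefficients of size $Y^{O(1)}$ and are invertible modulo every $p>M_1$. They therefore preserve smallness and the admissibility of such primes.

Apply Lemma \ref{le:fib} with base $(t_5,\dots,t_{n_1})$ and threshold $M_1$. A proportion $O(M_1^{-1}\log B)$ of the fibres is exceptional, and each has $O(Y^{2+2\sigma+\ep})$ points by Lemma \ref{le:div}. A fibre with $m'=0$ has at most one point. To every other fibre we apply Theorem \ref{thm:sieve}, with $Y^{1+\sigma}$ in place of $B$. As $M_1\geq Y^{(1+\sigma)/40}$, such a fibre has $O(Y^{2+2\sigma-\delta_1})$ points that are $M_1$-bad. Hence
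\[
K(y)\ll H^{n_1-4}Y^{2+3\sigma-\delta_1}.
\]
So \eqref{eq:avg} is $O(\cN_1Y^{7\sigma-\delta_1})=O(\cN_1Y^{-3\sigma})$. This proves \eqref{eq:goal}, and with it the asymptotic formula.

Finally, if $w(0)>0$, the real integral is $\gg\rho^{n-1}/B$ by the implicit function theorem at $\xi/B$. Lemma \ref{le:lower} then gives the lower bound for the main term.\qed

\subsection{Proof of Corollary \ref{cor:opt}}
Any integer prime to $v$ which divides $a$ has its square dividing $m$, so is bounded. If $v=\infty$, apply Theorem \ref{thm:opt} with $\kappa$ small, with $\rho=B$ a large multiple of $\ell^{2+\ep}$, and with any $\xi\in X_m(\R)$ of size $B$.

If $v=p$, multiply all coordinates by $p^h$, so that $m$ becomes $p^{2h}m$. For large $h$, isotropy and Hensel's lemma give a primitive point of $\cX_{p^{2h}m}(\Z_p)$. Use it as the missing component of $p^ha$. Apply Theorem \ref{thm:opt} to the rescaled $\cZ$, with modulus $p\ell$, $B\asymp p^h$ and $\rho$ a small multiple of $rp^h$. For $\kappa$ small, \eqref{eq:range} holds as soon as $p^h$ exceeds a large multiple of $(\ell/r)^{2+\ep}$.\qed

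\subsection{Example -- Sharpness of the exponent}\label{se:sharp}
The following is a case of the repulsion phenomenon in \cite[\S2]{Sar}. Let $q=\sum x_i^2$, let $\ell$ be odd, and let $m\equiv1\bmod\ell^2$ with $m\geq4\ell^4$. Every solution with $x\equiv(1,0,\dots,0)\bmod\ell$ has $x_1\equiv1\bmod\ell^2$. Choose $\xi\in X_m(\R)$ with
\[
\sqrt m-\ell^2\leq\xi_1\leq\sqrt m,\qquad\xi_1\in1+\tfrac12\ell^2+\ell^2\Z.
\]
Then $B=|\xi|\asymp\sqrt m$, and $\xi_i\ll\ell B^{1/2}$ for $i>1$. If $x\in X_m(\R)$ and $|x-\xi|\leq c\ell B^{1/2}$ with $c$ small, then $x_1^2-\xi_1^2\ll c\ell^2B$, whence $|x_1-\xi_1|<\ell^2/2$. So this cap contains no integral point in the given class, although there is no local obstruction. Thus \eqref{eq:range} cannot be relaxed to $\rho\geq c\ell B^{1/2}$.

\end{document}
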